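\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newtheorem{definition}[theo]{Definition}
\newenvironment{defi}{\begin{definition}\rm}{\end{definition}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill $\underline{Q.E.D.}$\par\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
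\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Section rings of smooth limits of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In his paper of 1975 on weighted complete intersections (\cite{Mori}), Mori
showed that hypersurfaces of degree $km$ can specialize, in a smooth family, to
a covering of degree $k$ of a hypersurface of degree $m$. He asked whether, in
dimension $n\geq 3$, a smooth limit of hypersurfaces of prime degree is again a
hypersurface.

In lower dimension this fails already in degree $5$, by work of Horikawa
(\cite{Hor5}) and Griffin (\cite{Gri}). DeVleming and Stapleton (\cite{DS})
found further examples among plane curves, and DeVleming, Li and Torres
(\cite{DLT}) found an analogous one among complete intersection surfaces. For
$n\geq 3$ the answer is positive in degrees $2$ and $3$ (cf.\ \cite{Fuj}).
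Ottem and Schreieder (\cite{OS}) proved that it is positive for quintics of
every dimension and for septic threefolds.

For composite degree the corresponding problem is to list all the smooth limits.
Mori's construction can be iterated, and the result is what we call a
{\em tower}. This is a complete intersection
$$
\{q_1=\dots=q_{s+1}=0\}\subset \PP(1^{n+2},e_1,\dots,e_s),\qquad s\geq 0,
$$
in coordinates $x_0,\dots,x_{n+1},y_1,\dots,y_s$, where $q_1$ depends only on
$x$, and $q_{i+1}$ depends only on $x,y_1,\dots,y_i$ and is monic in $y_i$. The
degrees $e_i=\deg q_i$ satisfy $2\leq e_1<\dots<e_{s+1}=d$, and each divides the
next. Replacing $q_i=0$ by $q_i=ty_i$ for $i\leq s$ deforms a tower to a
hypersurface of degree $d$. If $d$ is prime, a tower is a hypersurface.

Catanese and Lee (\cite{CL}) proved that a smooth limit with ample canonical
class is a tower, provided that the limit of the hyperplane system has no base
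points. Liu and Xu (\cite{LX}, theorem 8.9) obtain a complete intersection from
the Hilbert series, for normal Cohen--Macaulay rings which are finite over the
subring generated in degree one. Both results take the absence of base points as
a hypothesis. Base points do occur in the examples of Horikawa and Griffin, and
they are the main difficulty in \cite{OS}, where they are excluded by a case
analysis in each degree.

The aim of this paper is to exclude base points by an argument which works in
every degree.

Let $X$ be a smooth limit of hypersurfaces of degree $d$ and dimension
$n\geq3$, and let $L$ be the limit of the hyperplane bundle. We denote by $\fb$
the base ideal of the limit of the hyperplane system, and by
$W\subset\PP^{n+1}$ the image of the associated rational map. Our main
hypothesis is that the Hilbert function does not jump:
$$
\sum_{j\geq 0}h^0(X,L^j)\,z^j=\frac{1-z^d}{(1-z)^{n+2}}. \leqno(H)
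$$
This holds whenever the section ring of $L$ is Cohen--Macaulay, so it is a
necessary condition for $X$ to be a tower. It is automatic for $d\leq n+3$.

We do not answer Mori's question in full. We cannot prove $(H)$ in general, and
under $(H)$ we still have to leave aside the case where $W$ has small degree or,
for $n\geq 4$, is not a hypersurface.

\bigskip
The contents of the paper are the following.

In section 1 we fix the notation and prove that for threefolds $W$ is always a
hypersurface. In section 2 we study complete intersection subrings which agree
with the section ring in low degree. In section 3 we enlarge such a subring by
one generator. We find that only one new relation appears, and that if it is not
monic then the base ideal is forced to be very singular. This leads, in section
4, to the following

\begin{theo}\label{main}
Let $X$ be a smooth limit of hypersurfaces of degree $d$ and dimension
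$n\geq 3$ which satisfies $(H)$. Assume that $W$ is a hypersurface, and let $m$
be its degree. Then either $X$ is a tower, or $|L|$ has base points and the log
canonical threshold of its base ideal satisfies
$$
0<\lct(\fb)\leq n+1-m .
$$
In particular, if $m\geq n+1$, then $|L|$ is base point free and $X$ is a tower,
hence a hypersurface if $d$ is prime.
\end{theo}

For threefolds we obtain more.

\begin{theo}\label{three}
Let $X$ be a smooth limit of hypersurfaces of degree $d$ in $\PP^4$. Then $W$ is
a hypersurface. If $(H)$ holds, then each of the following conditions implies
that $X$ is a tower, hence a hypersurface if $d$ is prime:

(a) $\deg W\geq 4$;

(b) some member of $|L|$ is smooth, or is normal with only rational double
points;

(c) $d\leq 7$.
\end{theo}

Note that (b) cannot be obtained by induction on the dimension, because of
Horikawa's surfaces.

Finally we determine, with no further hypothesis, all smooth limits of sextic
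threefolds. This is the degree lying between the two treated in \cite{OS}. The
corresponding problem for surfaces was studied by Horikawa in \cite{Hor6}.

\begin{theo}\label{sextic}
The smooth limits of sextic hypersurfaces in $\PP^4$ are exactly the smooth
threefolds of the following three types, where $f_i$ denotes a form of degree
$i$ in $x_0,\dots,x_4$:
$$
\begin{array}{ll}
\{f_6=0\}&\subset\PP^4,\\[2pt]
\{f_3=y^2+f_6=0\}&\subset\PP(1^5,3),\\[2pt]
\{f_2=y^3+f_4y+f_6=0\}&\subset\PP(1^5,2).
\end{array}
$$
\end{theo}

In the last section we write down a family with singular central fibre, which
explains the number $n+1-m$ and shows where the method stops.

\section{The limit of the hyperplane system}

We work over $\C$. Let $\mathcal X\to T$ be a smooth projective morphism to a
smooth curve, whose generic fibre is a hypersurface of degree $d\geq2$ in
$\PP^{n+1}$, with $n\geq 3$. A {\em smooth limit} is the fibre $X$ of such a
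morphism over a point $0\in T$.

The hyperplane bundle extends to a line bundle $\mathcal L$ on $\mathcal X$, and
we put $L:=\mathcal L|_X$. A basis of the direct image of $\mathcal L$ near $0$
restricts to linearly independent sections $x_0,\dots,x_{n+1}$ of $L$. Since $X$
is diffeomorphic to a smooth hypersurface, we have $H^1(X,\Z)=0$ and
$H^2(X,\Z)=\Z\,c_1(L)$. Hence $L$ is ample, and
$$
\Pic X=\Z L,\qquad K_X=(d-n-2)L,\qquad H^0(X,\Omega^2_X)=0 .
$$
In particular every member of $|L|$ is a prime divisor, so the common zeros of
the $x_i$ have codimension at least $2$.

\medskip
{\bf Notation.}
\begin{itemize}
\item $\fb\subset\OO_X$ is the base ideal of $x_0,\dots,x_{n+1}$, and
$W\subset\PP^{n+1}$ is the closure of the image of $(x_0:\dots:x_{n+1})$.
\item $B:=\bigoplus_{j\geq0}H^0(X,L^j)$. This is a normal graded domain of
dimension $n+1$ with class group $\Pic X/\Z L=0$, so {\em $B$ is factorial}.
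\item $U:=\Spec B\setminus\{0\}$. It is a $\C^*$-bundle over $X$, so it is
smooth.
\item $A_X(E)\geq1$ is the log discrepancy of a prime divisor $E$ over $X$. If
$\fb\neq\OO_X$, then $\lct(\fb)$ is the minimum of $A_X(E)/\ord_E\fb$ over those
$E$ for which $\ord_E\fb>0$.
\end{itemize}

\begin{rem}\label{auto}
By cohomology and base change, $(H)$ holds if $H^1(X,L^j)=0$ for all $j\geq1$.
This is the case if $B$ is Cohen--Macaulay. It is also the case if $d\leq n+3$.
Indeed Kodaira vanishing applies for $j>d-n-2$, and the only possible remaining
group is $H^1(X,K_X)$, which vanishes because Hodge numbers are constant in the
family.
\end{rem}

The next result does not use $(H)$. Its proof combines the Akizuki--Nakano
theorem with an observation of Ottem and Schreieder (\cite{OS}): a hyperplane
section of $W$ cannot split into two movable parts.

\begin{prop}\label{genfin}
If $n=3$, then $\dim W=3$.
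\end{prop}

\begin{pf}
The variety $W$ spans $\PP^4$. If it were a curve, a general linear combination
of the $x_i$ would define a reducible divisor, which is impossible.

Assume that $W$ is a surface. Let $Z$ be the minimal resolution of its
normalization, and let $H$ be the pull back to $Z$ of a hyperplane. Then $H$ is
nef and big, $h^0(Z,H)\geq5$, and $H$ is positive on every $(-1)$-curve.

The rational map $f:X\dashrightarrow Z$ is defined outside a subset of
codimension at least $2$. Writing $f^*D=\lambda(D)L$ we get a homomorphism
$\lambda:\Pic Z\to\Z$ with $\lambda(H)=1$. If some positive multiple of $D$ has
two independent sections, then $\lambda(D)\geq1$.

The differential of $f$ gives a non zero section of
$\Omega^2_X\otimes L^{-\lambda(K_Z)}$. Now $H^0(X,\Omega_X^2\otimes L^{-i})=0$
for $i>0$ by \cite{AN}, since $2<\dim X$, and we saw that the same holds for
$i=0$. Thus $\lambda(K_Z)\leq-1$ and $\lambda(K_Z+H)\leq0$. Therefore $K_Z+H$ is
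not big.

We claim that either $Z=\PP^2$, or $Z$ has a fibration whose general fibre
$F\cong\PP^1$ satisfies $HF\leq2$. If $K_Z+H$ is not nef, it is negative on a
$K_Z$-negative extremal ray. This ray is not generated by a $(-1)$-curve, and
the claim follows. If $K_Z+H$ is nef, it is semiample by the base point free
theorem (\cite{KM}, theorem 3.3). Then either it defines a fibration over a
curve, with $-K_ZF=HF>0$, or $H\equiv-K_Z$. In the latter case $Z$ is rational,
hence equal to $\PP^2$ or fibred in rational curves, on which $HF=2$. The claim
is proved.

If $Z=\PP^2$, then $H$ is at least twice a line, so $\lambda(H)\geq2$. In the
other case $h^0(Z,H-F)\geq 5-3=2$, so
$\lambda(H)=\lambda(F)+\lambda(H-F)\geq2$. Both contradict $\lambda(H)=1$.
\end{pf}

In sections 2 and 3 we make the following

\medskip
{\bf Assumption.} Condition $(H)$ holds, and $\dim W=n$.

\medskip
Thus the $x_i$ are a basis of $B_1$, and $n+1$ of them are algebraically
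independent.

\section{Subrings which agree with the section ring in low degree}

We begin with two standard facts from duality and linkage (cf.\ \cite{BH},
chapter 3, and \cite{PS}). Graded rings are finitely generated and positively
graded, with $\C$ in degree $0$. For a non zero ideal $\fq$ of a domain $R$ we
put $\fq^{-1}:=\{g\in\Frac R : g\fq\subset R\}$.

\begin{lemma}\label{dual}
Let $R$ be a graded Gorenstein domain with $\omega_R\cong R(a)$, and let $\fq$
be a homogeneous prime of height one. Let $h_1,\dots,h_r\in R$ be homogeneous
elements which form a transcendence basis of $R/\fq$. Then there is a
homogeneous $g\in\fq^{-1}\setminus R$ of degree $a+\sum\deg h_i$. Moreover
$\{c\in R: cg\in R\}=\fq$.
\end{lemma}

\begin{pf}
Put $C:=R/\fq$. We have
$$
\omega_C=\mathrm{Ext}^1_R(C,R(a))=(\fq^{-1}/R)(a).
$$
This module is torsion free over $C$, which gives the last assertion. It
contains $\mathrm{Hom}_C(\bar C,\omega_C)=\omega_{\bar C}$, where $\bar C$ is
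the normalization of $C$. The latter is the graded module of regular $r$-forms
on the smooth locus of $\Spec\bar C$. It contains the non zero form
$dh_1\wedge\dots\wedge dh_r$, of degree $\sum\deg h_i$.
\end{pf}

\begin{lemma}\label{link}
Let $R$ be a graded Cohen--Macaulay domain, $\fr$ a homogeneous prime of height
one, and $f\in\fr$ a non zero homogeneous element with $fR\neq\fr$. Then there
is a homogeneous prime $\fq$ of height one such that $f\in\fq$ and
$f\fq^{-1}\subset\fr$.
\end{lemma}

\begin{pf}
Let $\fq$ be an associated prime of $\fr/fR\subset R/fR$. It is homogeneous,
contains $f$, and has height one. For $g\in\fq^{-1}$ we have $fg\in R$ and
$(fg)\fq\subset fR\subset\fr$. If $fg\notin\fr$, this gives first $\fq=\fr$ and
then $(\fr/fR)_{\fq}=0$, against the choice of $\fq$.
\end{pf}

\begin{defi}
a) Let $2\leq e\leq d$. A graded subring $S\subset B$ has {\em level $e$} if it
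is a graded complete intersection with Hilbert series $(1-z^e)/(1-z)^{n+2}$.

b) A homogeneous prime $\fq$ of height one in such a ring is {\em good} if
$S/\fq$ has a transcendence basis of homogeneous elements $h_1,\dots,h_n\in S$
with $\sum\deg h_i\leq n+1$. The ring $S$ is {\em good} if all its homogeneous
primes of height one are good.
\end{defi}

\begin{rem}\label{goodrem}
a) If $S$ has level $e$, then $S_j=B_j$ for $j<e$, by $(H)$. If $e=d$ then
$S=B$. If $e<d$ then $S_e$ has codimension one in $B_e$. In any case $\Frac B$
is finite over $\Frac S$, and $\omega_S\cong S(e-n-2)$.

b) $S$ is good if it is generated by the $x_i$ and at most one further element,
of degree $2$. Indeed a transcendence basis can be chosen among the generators.

c) If $S\subset S'$ both have a level, $S$ is good and $S'$ is finite over $S$,
then $S'$ is good.
\end{rem}

For a good prime, the fraction given by lemma \ref{dual} falls in a degree where
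$S$ and $B$ agree. This has the following consequences.

\begin{lemma}\label{good}
Let $S$ have level $e$.

1) If $\fq$ is a good prime, there is a homogeneous $g\in\fq^{-1}\setminus B$ of
degree less than $e$.

2) If $\fq$ is a good prime, $S_\fq$ is a discrete valuation ring.

3) If $S$ is good and $\pi\in S$ is a homogeneous prime element of $B$, then
$\pi S$ is a prime ideal.
\end{lemma}

\begin{pf}
1) Lemma \ref{dual} gives $g\in\fq^{-1}\setminus S$ of degree at most
$(e-n-2)+(n+1)=e-1$. In such a degree $B$ equals $S$, so $g\notin B$.

2) If $g\fq\subset\fq$, then $g$ is integral over $S$, hence lies in the normal
ring $B$. So $g\fq\not\subset\fq$. Then $g\fq S_\fq=S_\fq$, and the maximal
ideal of $S_\fq$ is principal.

3) Choose a minimal prime $\fr$ of $\pi S$ contained in $\pi B\cap S$. If
$\fr\neq\pi S$, lemma \ref{link} gives a prime $\fq$ with
$\pi\fq^{-1}\subset\fr\subset\pi B$. Then $\fq^{-1}\subset B$, contradicting 1).
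\end{pf}

Let $S$ have level $e$, and write it as
$\C[v_1,\dots,v_{c+n+1}]/(F_1,\dots,F_c)$. We denote by $\sigma_S$ the
Poincar\'e residue of $dv_1\wedge\dots\wedge dv_{c+n+1}/(F_1\cdots F_c)$. It is
a rational $(n+1)$-form, homogeneous of degree $n+2-e$, and it generates the
forms of top degree at each smooth point of $\Spec S$. For $h_0,\dots,h_n\in S$
we have
\begin{equation}\label{jac}
dh_0\wedge\dots\wedge dh_n=J\,\sigma_S\qquad\mbox{with } J\in S,
\end{equation}
where $J$ is, up to sign, the Jacobian determinant of
$(F_1,\dots,F_c,h_0,\dots,h_n)$.

We regard $\sigma_S$ also as a rational form on $U$. Being homogeneous, it has
zeros and poles only along divisors $\{\pi=0\}$, with $\pi$ a homogeneous prime
element of $B$.

\begin{lemma}\label{form}
Let $S$ have level $e$, and let $\pi$ be a homogeneous prime element of $B$.

1) If $\sigma_S$ has a pole along $\{\pi=0\}\subset U$, then $\pi\in S$.

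2) If $\pi$ belongs to a good prime $\fq$ of $S$, then $\sigma_S$ has no pole
along $\{\pi=0\}$. If moreover $\pi B\cap S$ has height at least $2$, then
$\sigma_S$ vanishes there.

In particular, if $S$ is good, then $\sigma_S$ is regular on $U$.
\end{lemma}

\begin{pf}
1) Apply (\ref{jac}) to $n+1$ algebraically independent linear forms. Then $J$
is non zero, of degree $e-1$. The left hand side is regular on $U$, so $\pi$
divides $J$. Thus $\deg\pi<e$ and $\pi\in S$.

2) Let $h_1,\dots,h_n$ be as in the definition of a good prime, and write
$$
d\pi\wedge dh_1\wedge\dots\wedge dh_n=J\sigma_S,\qquad \deg J\leq\deg\pi+e-1 .
$$
By lemma \ref{good}, $\Spec S$ is smooth at the generic point of the divisor
defined by $\fq$. There the form $(d\pi/\pi)\wedge dh_1\wedge\dots\wedge dh_n$
has a simple pole, because its residue is a non zero multiple of
$dh_1\wedge\dots\wedge dh_n$. Hence $J/\pi\notin S$. Since the degree of $J/\pi$
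is less than $e$, also $J/\pi\notin B$.

It follows that along $\{\pi=0\}\subset U$ the form $\sigma_S$ has the same
order as the regular form $d\pi\wedge dh_1\wedge\dots\wedge dh_n$. If
$\pi B\cap S$ has height at least $2$, the $h_i$ are algebraically dependent on
$\{\pi=0\}$, and this order is positive.
\end{pf}

\section{Adjoining a generator: the new relation and the base points}

In this section $S$ is a good subring of level $e<d$. Choose
$y\in B_e\setminus S_e$ and put $S':=S[y]\subset B$.

Let $R:=S[Y]$ be the polynomial ring in a variable of degree $e$, and let $\fp$
be the kernel of $R\to B$, $Y\mapsto y$. Since $\dim R=n+2$ and $\dim S'=n+1$,
the prime $\fp$ has height one. Let
$$
P=c_0Y^k+c_1Y^{k-1}+\dots+c_k,\qquad c_i\in S,\quad c_0\neq0,
$$
be a non zero homogeneous element of $\fp$ of least degree $b$. We have
$k\geq1$ and $b=ke+\deg c_0$.

The Hilbert series of $R$ is $(1-z)^{-n-2}$. Comparing it with $(H)$ we see that
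$e<b\leq d$ and that
\begin{equation}\label{iso}
R_j\longrightarrow B_j\quad\mbox{is bijective for } j<b .
\end{equation}

\begin{rem}\label{factors}
Let $c\in S$ be non zero and homogeneous of degree less than $b$. Then every
divisor of $c$ in $B$ belongs to $S$. Indeed the factors of $c$ are homogeneous,
so by (\ref{iso}) a factorization of $c$ in $B$ is a factorization in $S[Y]$.
There all the factors have degree zero in $Y$.
\end{rem}

We do not know that $S$ is factorial, nor that $y$ is integral over $S$.
Nevertheless we have

\begin{prop}\label{principal}
The ideal $\fp$ is generated by $P$. Hence $S'=S[Y]/(P)$ is a subring of level
$b$.
\end{prop}

\begin{pf}
We show first that no prime $\fq\subset S$ of height one contains all the $c_i$.
Such a prime would be homogeneous, being minimal over $c_0$, hence good. Take
$g\in\fq^{-1}\setminus B$ of degree less than $e$, as in lemma \ref{good}, and
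write $g=\alpha/\delta$ with $\alpha,\delta\in B$ coprime. Since $gc_0\in S$,
there is $\epsilon\in B$ with
$$
c_0=\delta\epsilon,\qquad gc_0=\alpha\epsilon .
$$
Both $c_0$ and $gc_0$ have degree less than $e+\deg c_0\leq b$. By remark
\ref{factors}, $\alpha$ and all the prime factors of $\delta$ lie in $S$.

From $\delta g=\alpha\in S$ and lemma \ref{dual} we get $\delta\in\fq$. So some
prime factor $\pi$ of $\delta$ lies in $\fq$, and $\fq=\pi S$ by lemma
\ref{good}. But then $P/\pi$ is an element of $\fp$ of degree less than $b$, a
contradiction.

Assume now that $\fp\neq PR$. By lemma \ref{link} there is a homogeneous prime
$\fq\subset R$ of height one with $P\in\fq$ and $P\fq^{-1}\subset\fp$. If
$\fq\cap S\neq0$, then $\fq$ is extended from a prime of height one of $S$,
which contains all the $c_i$. This has just been excluded. Hence
$S\subset R/\fq$, and $n+1$ of the $x_i$ form a transcendence basis of $R/\fq$.

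Since $\omega_R\cong R(-n-2)$, lemma \ref{dual} gives a non zero $g\in\fq^{-1}$
of degree $-1$. Then $gP$ is a non zero element of $\fp$ of degree $b-1$, again
a contradiction.
\end{pf}

We call the step from $S$ to $S'$ {\em monic} if $c_0$ is a constant. In that
case $b=ke$, and $S'$ is finite over $S$, hence good. The next proposition deals
with the other case.

\begin{prop}\label{nonmonic}
If the step is not monic, there is a prime divisor $E$ over $X$ such that
$$
A_X(E)\leq (n+1-e)\,\ord_E\fb .
$$
In particular $e\leq n$, $\fb\neq\OO_X$, and $\lct(\fb)\leq n+1-e$.
\end{prop}

\begin{pf}
By remark \ref{factors}, the prime factors of $c_0$ in $B$ belong to $S$. By
proposition \ref{principal} we have $\sigma_{S'}=\pm\sigma_S/P'(y)$, where
$P'=\partial P/\partial Y$.

\smallskip
{\em Step 1. At least one of the following holds:

(i) $\sigma_S/P'(y)$ is regular on $U$;

(ii) $\sigma_S/\pi$ is regular on $U$, for some prime factor $\pi$ of $c_0$.}

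\smallskip
Assume that $\sigma_{S'}$ has a pole along $\{\pi=0\}$. By lemma \ref{form},
applied to $S'$, we have $\pi\in S'$, and no good prime of $S'$ contains $\pi$.
Let $\fr$ be a minimal prime of $\pi S'$ contained in $\pi B\cap S'$, and put
$\fa:=\fr\cap S$.

The ring $S'/\fr$ has dimension $n$ and is generated by $y$ over $S/\fa$. If
$S/\fa$ had dimension $n$, then $\fa$ would be a good prime of $S$, and the same
elements $h_i$ would show that $\fr$ is good. Hence $\fa$ has height at least
$2$, and the class of $y$ is transcendental over $S/\fa$.

As $P(y)=0$, all the $c_i$ lie in $\fa\subset\pi B$. So $\pi$ is a prime factor
of $c_0$, it lies in $S$, and $\pi B\cap S$ has height at least $2$. By lemma
\ref{form}, applied to $S$, the form $\sigma_S$ is regular on $U$ and vanishes
along $\{\pi=0\}$. This is (ii).

\smallskip
{\em Step 2. Choice of $E$.}

\smallskip
In case (ii) we keep the given $\pi$. In case (i) we let $\pi$ be any prime
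factor of $c_0$. By lemma \ref{good}, $\pi S$ is prime and defines a discrete
valuation $w$ of $\Frac S$ with $w(\pi)=1$. After renumbering we may assume that
$w(x_0)=0$.

Extend $w$ to an algebraic closure of $\Frac S$. The polynomial $P$ is
irreducible over $\Frac S$. So we can embed $\Frac B$ in this closure in such a
way that $w(y)$ is the least value of $w$ on the roots of $P$. Since $P'(y)$ is
the product of $c_0$ and of the differences between $y$ and the other roots, we
get
\begin{equation}\label{root}
w(P'(y))\geq 1+(k-1)w(y).
\end{equation}

Put $Z:=\Proj S$. On $\C(Z)$, the valuation $w$ is the order of vanishing along
the prime divisor $\Delta=\{\pi=0\}$, which meets the chart $x_0\neq0$. The
field $\C(X)$ is finite over $\C(Z)$. Hence on $\C(X)$ we have
$w=\frac1r\ord_E$, where $E$ is a prime divisor over $X$ and $r$ is its
ramification index over $\Delta$.

Put $\gamma:=\ord_E(\dv x_0)$. For $0\neq h\in B_j$ we have
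$\ord_E(\dv h)=r\,w(h)+j\gamma$. Taking $h=x_i$ and $h=y$ we find
\begin{equation}\label{gamma}
\gamma=\ord_E\fb,\qquad -r\,w(y)\leq e\gamma .
\end{equation}

\smallskip
{\em Step 3. The inequality.}

\smallskip
Let $\theta\in\Frac B$ be non zero and homogeneous, and assume that the form
$\theta\sigma_S$ is regular on $U$. Let $i$ be the degree of this form, and
write
$$
\theta\sigma_S=x_0^{\,i-1}dx_0\wedge\tau ,
$$
where $\tau$ is a rational $n$-form on $X$. Regularity on $U$ means that
$\dv\tau+i\dv x_0$ is effective on $X$. Therefore
$\ord_E\tau+i\gamma\geq A_X(E)-1$.

On the other hand $\tau$ is the product of $\theta/x_0^{\deg\theta}$ and of an
$n$-form on $Z$ with neither a zero nor a pole along $\Delta$. By the
ramification formula, $\ord_E\tau=r\,w(\theta)+r-1$. We conclude that
\begin{equation}\label{disc}
A_X(E)\leq r\,(1+w(\theta))+i\gamma .
\end{equation}

In case (ii) we take $\theta=1/\pi$ and get $A_X(E)\leq(n+2-e-\deg\pi)\gamma$.

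In case (i) we take $\theta=1/P'(y)$, so that $i=n+2-b$. By (\ref{root}) and
(\ref{gamma}) we have $r(1+w(\theta))\leq(k-1)e\gamma$. Then (\ref{disc}) gives
$$
A_X(E)\leq\big((k-1)e+n+2-b\big)\gamma=(n+2-e-\deg c_0)\gamma .
$$

In both cases $A_X(E)\leq(n+1-e)\gamma$. The remaining assertions follow because
$A_X(E)>0$ and $\gamma\geq 0$.
\end{pf}

\section{The structure of the limit}

\begin{pf}[Proof of theorem \ref{main}]
The subring generated by the $x_i$ is $S_1=\C[x_0,\dots,x_{n+1}]/(q_1)$, where
$q_1$ is the equation of $W$. We have $m\geq 2$, and $(H)$ gives $m\leq d$. So
$S_1$ is a good subring of level $m$.

Starting from $S_1$, we adjoin generators as in section 3 for as long as the
steps are monic. The rings which we obtain are good, and each level is a proper
multiple of the previous one.

If we reach level $d$, the last ring is $B$. By proposition \ref{principal} its
equations are those of a tower, and $X=\Proj B$. Since $B$ is then finite over
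$S_1$, the system $|L|$ has no base points.

Otherwise we meet a step which is not monic, starting from a good ring of level
$e\geq m$. Proposition \ref{nonmonic} gives $\fb\neq\OO_X$ and
$0<\lct(\fb)\leq n+1-m$.
\end{pf}

For threefolds we have to follow the process beyond the first step which is not
monic. We use the following

\begin{lemma}\label{ci}
If $B$ is obtained from $S_1$ by a sequence of steps as in section 3, monic or
not, then $\fb=\OO_X$.
\end{lemma}

\begin{pf}
After $s$ steps, $\Spec B$ is a complete intersection of codimension $s+1$ in an
affine space, and one of its $s+1$ equations is $q_1(x)$. Since $\deg q_1\geq2$,
the differential $dq_1$ vanishes at every point where all the $x_i$ vanish. Such
a point of $\Spec B$ is singular, so it does not belong to $U$.
\end{pf}

\begin{pf}[Proof of theorem \ref{three}]
The first assertion is proposition \ref{genfin}. Assume that $(H)$ holds and
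that $X$ is not a tower. We show that (a), (b) and (c) all fail.

By theorem \ref{main} we have $\fb\neq\OO_X$ and $m\leq3$, so (a) fails.

By proposition \ref{nonmonic}, a step which is not monic starts from level $2$
or $3$. A monic step leads to a level at least $4$. Hence already the first
step, from $S_1$ to $S_2:=S_1[y_1]$, is not monic.

We claim that there is a good subring $S$ of level $3$, equal to $S_1$ or to
$S_2$, such that $\Frac S=\Frac S_1$ and the step from $S$ is not monic. If
$m=3$ we take $S=S_1$.

If $m=2$, then $y_1$ has degree $2$, so $S_2$ is good by remark \ref{goodrem}.
We continue from $S_2$ for as long as the steps are monic. By lemma \ref{ci} we
cannot reach $B$. So we meet a second step which is not monic. It starts from a
level at least $3$, hence exactly $3$, and therefore it starts from $S_2$. The
relation defining $S_2$ then has degree $3$, so it is linear in $y_1$, and
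$\Frac S_2=\Frac S_1$. This proves the claim.

We use the notation of section 3 for the step from $S$. Proposition
\ref{nonmonic} gives a divisor $E$ with $A_X(E)\leq\ord_E\fb$. Its centre lies
in the base locus, so $E$ is exceptional over $X$. For every $D\in|L|$ we have
$A_X(E)-\ord_ED\leq0$, so the pair $(X,D)$ is not purely log terminal along $D$.
If $D$ were normal with at most rational double points, the pair would be purely
log terminal along $D$ by inversion of adjunction (\cite{KM}, theorem 5.50).
Hence (b) fails.

By lemma \ref{ci} we have $S'\neq B$, that is, $d>b$. Moreover
$b=3k+\deg c_0\geq3k+1$. If $k\geq2$ we get $d\geq8$.

If $k=1$, then $b\geq4$ and $d\geq5$, so $K_X$ is nef and $X$ is not uniruled.
But $W$ is a quadric or a cubic in $\PP^4$, hence covered by lines. Therefore
$\Frac B$ is strictly larger than $\Frac S_1=\Frac S'$. Choose a homogeneous
$h\in B\setminus\Frac S'$. Then $S'\oplus S'h\subset B$. Comparing the leading
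coefficients of the Hilbert polynomials we get $d\geq2b\geq8$. Hence (c) fails.
\end{pf}

\begin{pf}[Proof of theorem \ref{sextic}]
For $n=3$ and $d=6$, condition $(H)$ holds by remark \ref{auto}. By theorem
\ref{three}, $X$ is a tower. Its sequence of degrees is $(6)$, $(3,6)$ or
$(2,6)$. A translation of $y$ removes the second coefficient of the monic
equation and gives the stated forms. Conversely, in the last two cases we replace
$f_3=0$ by $f_3=ty$, respectively $f_2=0$ by $f_2=ty$. The resulting family is
smooth near $t=0$, and for $t\neq0$ the elimination of $y$ gives a sextic in
$\PP^4$.
\end{pf}

\begin{rem}
The family $\mathcal X$ plays no role in sections 2 and 3. Thus theorem
\ref{main} is a numerical characterization. It holds for every smooth projective
variety $X$ of dimension $n\geq3$ whose Picard group is generated by an ample
line bundle $L$ which satisfies $(H)$ and defines a generically finite map.
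\end{rem}

\section{A family with a singular base point}

Let $m\geq2$ and let $f_m$, $f_{m+1}$, $f_{m(m+1)}$ be general forms in
$x_0,\dots,x_{n+1}$ of the indicated degrees. In $\PP(1^{n+2},m,m+1)$ consider
the family
$$
f_m=ty_1,\qquad x_0y_1+f_{m+1}=ty_2,\qquad y_2^m-y_1^{m+1}+f_{m(m+1)}=0 .
$$
For $t\neq0$ the fibre is a hypersurface of degree $m(m+1)$.

The central fibre avoids the two singular points of the ambient space, so
$\OO(1)$ is a line bundle on it. It satisfies $(H)$, its image $W$ is
$\{f_m=0\}$, and its first step is not monic. There is exactly one base point,
given by $x=0$ and $y_2^m=y_1^{m+1}$.

Near this point we can eliminate $x_0$ and the $y_i$. We find a hypersurface
singularity with tangent cone $f_m(0,x_1,\dots,x_{n+1})=0$. The exceptional
divisor $E$ of its blow up has $\ord_E\fb=1$ and log discrepancy $n+1-m$. So the
inequality of proposition \ref{nonmonic} is an equality for this singular limit.

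The same equations show what is left open for threefolds. Let $n=m=3$, and
specialize the forms so that $x_0$ and $f_4$ vanish on a line of the cubic $W$.
Then
$$
\{f_3=x_0y_1+f_4=0\}\subset\PP(1^5,3)
$$
contains the cone $\PP(1,1,3)$ over this line. The corresponding prime is not
good, since $1+1+3>4$. The fraction given by lemma \ref{dual} now has degree
$4$, and it could be the next generator of $B$. Proposition \ref{principal} does
not apply to the following step, and we do not know whether a smooth limit can
contain such a subring.

\end{document}
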